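# The Minimax Regret of Multi-Follower Bayesian Stackelberg Games with Type Feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

A leader with $L$ actions repeatedly commits to a mixed strategy against $n$ followers. Each follower has $A$ actions and $K$ possible types, and the types are revealed after every round. For correlated types, Personnat, Lin, Hossain and Parkes (2026) placed the optimal $T$-round regret between $\Omega(\sqrt{\min\{L,nK\}T})$ and $\widetilde O(\sqrt{\min\{L,K^n\}T})$. We close this exponential gap. The regret is $\widetilde\Theta(\sqrt{\min\{L,nK,T\}\,T})$, even when an adversary chooses the types. We also identify every logarithmic factor: for independent, correlated and adversarial types, we determine the minimax regret up to universal constants for all $n,K,A,L$ and $T$.

## 1 Introduction

In a Stackelberg game, a leader commits to a strategy and her followers respond to it. If the followers have private types, the best commitment depends on the type distribution (Conitzer and Sandholm, 2006). A platform that meets new users every day seldom knows this distribution and must learn it while operating.

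Personnat et al. (2026) introduced the multi-follower version of this learning problem. Their main results concern *type feedback*, where the leader sees the realized types after each round. For independent types, their upper and lower bounds agree up to logarithms. For correlated types, the bounds separate once $L>nK$, and their ratio can be exponential in $n$. Their paper notes that its reduction does not readily give a lower bound of order $\sqrt{\min\{L,K^n\}T}$, and it leaves adversarial types open.

**Our Contributions:** We show that no such lower bound holds, and we find the exact order of the regret. Let

$$d=\min\{L,nK\},\qquad \Psi=d\log\frac{nKA}{d},\qquad \Lambda=\min\{\log L,\,A^n\},$$

$$\Phi=\begin{cases}L\log(nA)&\text{if } L\le K,\\ \Psi&\text{if } L\ge K,\end{cases}\qquad\qquad \rho(C)=\sqrt{T\min\{C,T\}}.$$

**Theorem 1.1.** *For all $n,T\ge1$ and $K,A,L\ge2$, the minimax regret under type feedback is $\Theta(\rho(C))$, where $C$ is given in the last column of Table 1. The implied constants are universal.*

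**Table 1:** Each entry $C$ stands for a regret of order $\rho(C)$. The earlier bounds are from Personnat et al. (2026).

| Types | Earlier upper bound | Earlier lower bound | Minimax value |
|---|---|---|---|
| Independent | $\min\{L\log(nKAT),\,nK\}$ | $\min\{L,nK\}$ | $\min\{\Phi,\,nK\}$ |
| General | $\min\{L\log(nKAT),\,K^n\}$ | $\min\{L,nK\}$ | $\min\{\Phi+\Lambda,\,K^n\}$ |
| Adversarial | left open | $\min\{L,nK\}$ | $\min\{\Psi+\Lambda,\,K^n\}$ |

The theorem uses the tie-breaking convention of Section 2, and Section 6.1 treats other conventions. It has three notable consequences.

- All three values lie between $d\log 2$ and $d\log(nKAL)$, so correlation costs at most a logarithmic factor. For $K=A=2$ and $L=2^n$, the earlier bound is $O(2^{n/2}\sqrt T)$, whereas the truth is $\Theta(\sqrt{nT})$ for $T\ge n$.
- Regret must grow with $n$ even when $L$ is fixed and types are independent. For $A=2$ and $L\le K$, it is $\Theta(\rho(L\log 2n))$.
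- An adversary can be stronger than a fixed distribution, beyond a constant factor, only when $L<K$. In that range it adds the term $L\log(K/L)$.

**Related Works:** The model, the best-response regions and both stochastic algorithms come from Personnat et al. (2026). Our adversarial algorithm carries out a two-level scheme that they suggest without analysis. Our lower bounds adapt their use of paired types and rarely active followers. The algorithm for independent types rests on the product empirical distribution of Guo et al. (2021).

Balcan et al. (2015) handle one adversarial follower by running Hedge on vertices of best-response regions. Chen et al. (2026) allow several adversarial attackers in a security game whose payoff is additive over attackers. Our leader's utility is an arbitrary function of the joint action. Bollini et al. (2026) consider one follower with unknown payoffs.

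Our pseudo-dimension estimate follows the method of Balcan et al. (2018), which Balcan et al. (2026) apply to one follower. Dütting et al. (2025) prove logarithmic pseudo-dimension lower bounds for linear contracts, and our way of storing $\log A$ bits in one coordinate is similar in spirit. The extra adversarial lower bound uses the epoch argument of Ben-David et al. (2009).

## 2 Model

**Multi-Follower Bayesian Stackelberg Game:** The leader picks $x\in\Delta([L])$. Follower $i\in[n]$ has a type $\theta_i\in[K]$ and picks an action $a_i\in[A]$. The utilities $u(\ell,\mathbf a)$ of the leader and $v_i(\ell,a_i,\theta_i)$ of the followers lie in $[0,1]$ and are extended linearly to $x$. Follower $i$ plays $\mathrm{br}_i(\theta_i,x)\in\arg\max_a v_i(x,a,\theta_i)$. The leader knows the utilities and the maps $\mathrm{br}_i$. For a type profile $\theta$, write

$$f_x(\theta)=u\big(x,\mathrm{br}_1(\theta_1,x),\dots,\mathrm{br}_n(\theta_n,x)\big),\qquad U_{\mathcal D}(x)=\mathbb E_{\theta\sim\mathcal D}f_x(\theta).$$

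Personnat et al. break ties in the leader's favor. This instruction can be read in several ways when $u$ couples followers who cannot see one another's types. We use the following convention.

**Definition 2.1.** Tie-breaking is *regular* if each follower, among its best responses, maximizes a secondary score $v_i'(x,a,\theta_i)$ that is linear in $x$, and settles remaining ties by a fixed order.

This covers fixed priorities. It also covers leader-favoring ties when $n=1$ or when $u$ is additive over followers. Our lower bounds hold for every choice of the maps $\mathrm{br}_i$, regular or not.

**Online Learning Model:** In round $t$, the leader chooses $x^t$, possibly at random, earns $f_{x^t}(\theta^t)$ and observes $\theta^t$. For *general* types, the $\theta^t$ are i.i.d. from an unknown $\mathcal D$, and the regret is

$$T\sup_xU_{\mathcal D}(x)-\mathbb E\sum_tU_{\mathcal D}(x^t).$$

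For *independent* types, $\mathcal D$ is also a product distribution. For *adversarial* types, $\theta^t$ may depend on the past but not on the leader's randomization in round $t$, and the regret is

$$\mathbb E\Big[\sup_x\sum_tf_x(\theta^t)-\sum_tf_{x^t}(\theta^t)\Big].$$

**Definition 2.2.** The *minimax regret* is the supremum over games, of the infimum over algorithms, of the worst-case regret. In the three settings it is denoted by $\mathrm{Reg}^{\rm ind}\le\mathrm{Reg}^{\rm gen}\le\mathrm{Reg}^{\rm adv}$.

Logarithms are natural, and $\lesssim$ and $\gtrsim$ hide universal constants. The function $\rho$ is increasing and subadditive.

## 3 Best Response Regions

A matrix $W=(w_{ik})\in[A]^{n\times K}$ defines the map $W(\theta)=(w_{1\theta_1},\dots,w_{n\theta_n})$. Its *best-response region* is

$$R(W)=\{x:\mathrm{br}_i(k,x)=w_{ik}\text{ for all }i,k\}.$$

Let $\mathcal W$ be the set of matrices with nonempty regions. We need two counts, proved in Appendix A.

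**Lemma 3.1.** *Under regular tie-breaking:*

*(a) $\log|\mathcal W|\le5\Psi$.*

*(b) For any $m\ge L$ profiles, the tuple $(W(\theta^1),\dots,W(\theta^m))$ takes at most $(2emnA^2/L)^L$ values as $W$ ranges over $\mathcal W$.*

Learning inside one region is cheap, for the following reason.

**Lemma 3.2.** *If $x\in R(W)$, then $f_x$ is a convex combination of the $L$ functions $g_{W,\ell}(\theta)=u(\ell,W(\theta))$. It is also a convex combination of the $2^{A^n}$ functions $\mathbf 1[W(\theta)\in E]$, where $E\subseteq[A]^n$.*

*Proof.* For the first claim, $f_x=\sum_\ell x(\ell)g_{W,\ell}$. For the second, the vector $u(x,\cdot)\in[0,1]^{A^n}$ is a convex combination of $0/1$ vectors. ∎

Thus a region costs $\log L$, where a dimension count would charge $L$. Since there are at most $A^{nK}$ regions, this removes the exponential dependence on $n$.

## 4 Stochastic Types

### 4.1 Learning Algorithms and Upper Bounds

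Let $\hat U^t(x)=\frac1t\sum_{s\le t}f_x(\theta^s)$. The empirical algorithm of Personnat et al. turns out to be optimal for general types.

> **Algorithm 1.** Choose $x^1$ arbitrarily. For $t\ge2$, choose $x^t$ with $\hat U^{t-1}(x^t)\ge\sup_x\hat U^{t-1}(x)-1/T$.

**Lemma 4.1.** *For every $\mathcal D$ and $t\ge1$,*

$$\mathbb E\sup_x|\hat U^t(x)-U_{\mathcal D}(x)|\lesssim\sqrt{\min\{\Phi+\Lambda,K^n\}/t}.$$

**Theorem 4.1.** *Algorithm 1 has regret $O(\rho(\min\{\Phi+\Lambda,K^n\}))$ for general types. Moreover, $\mathrm{Reg}^{\rm ind}\lesssim\rho(\min\{\Phi,nK\})$.*

Both proofs are in Appendix B.1.

### 4.2 Lower Bounds

**Theorem 4.2.** *We have $\mathrm{Reg}^{\rm ind}\gtrsim\rho(\min\{\Phi,nK\})$ and $\mathrm{Reg}^{\rm gen}\gtrsim\rho(\min\{\Phi+\Lambda,K^n\})$.*

We use two criteria for hardness. The first is a version of Assouad's lemma.

**Lemma 4.2.** *Suppose a game has $2m$ distinct profiles $\theta_j^\pm$, $j\in[m]$, with the following properties.*

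- *(P1) $f_x(\theta_j^+)+f_x(\theta_j^-)\le1$ for all $x$ and $j$.*
- *(P2) For each $\sigma\in\{\pm\}^m$, some $x$ has $f_x(\theta_j^{\sigma_j})=1$ for all $j$.*

*Then every algorithm has regret at least $\rho(m)/12$ for some distribution on these profiles.*

These distributions are usually correlated. For independent types, we instead hide a small set of slightly more frequent types among many candidates.

**Definition 4.1.** Let $J=[B]\times[r]$, and call its elements *atoms*. A *transversal* is a set containing exactly one atom $(b,s)$ for each $b\in[B]$. A *$(B,r)$-selector* is a game with the following structure.

- The atoms are partitioned into sets $J_1,\dots,J_h$ of size at most $B$. For each $i\le h$, there is a *plus* follower and a *minus* follower, both with types in $J_i\cup\{0\}$. Any other follower has a fixed type.
- Each $x$ determines sets $P(x)\subseteq Q(x)\subseteq J$ such that

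$$f_x(\theta)=\tfrac12+\tfrac12\mathbf 1[\text{a plus follower's type is in }P(x)]-\tfrac12\mathbf 1[\text{a minus follower's type is in }Q(x)].$$

- Every transversal $S$ satisfies $S=P(x)=Q(x)$ for some $x$.

**Lemma 4.3.** *In a $(B,r)$-selector with $r\ge64$, every algorithm has regret at least $\rho(B\log r)/90$ for some product distribution.*

The definition allows the leader to select far more than $B$ atoms. This freedom matters because a two-action type switches across a single hyperplane, so we cannot confine the leader to transversals. Large selections do not help her: both indicators then equal one with high probability, and they cancel.

Appendix B.2 proves the two lemmas. Appendices B.3 and B.4 construct the games.

## 5 Adversarial Types

For each $W\in\mathcal W$, fix a finite set $N_W\subseteq R(W)$ that is $1/T$-dense in $R(W)$ in the $\ell_1$ norm.

> **Algorithm 2.** For each $W$, run Follow-the-Regularized-Leader (FTRL) on $\operatorname{conv}N_W$ with gains $y\mapsto u(y,W(\theta^t))$, producing points $y_W^t$. Run Hedge on $\mathcal W$ with gains $u(y^t_W,W(\theta^t))$. In round $t$, draw $W$ from Hedge and play a random element of $N_W$ with mean $y^t_W$.

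**Theorem 5.1.** *With suitable regularizers, Algorithm 2 has regret at most $2\sqrt{T\log|\mathcal W|}+2\sqrt{T\Lambda}+1$. Moreover, $\mathrm{Reg}^{\rm adv}=\Theta(\rho(\min\{\Psi+\Lambda,K^n\}))$. The lower bound holds against an oblivious adversary.*

The proof is in Appendix C. Theorems 4.1, 4.2 and 5.1 together give Theorem 1.1.

## 6 Discussion

The leader need not know which of the three settings she faces. Type feedback lets her simulate the optimal algorithm for each and combine them with Hedge, at an extra cost of $O(\sqrt T)$. Our results concern regret under type feedback. We make no new claims about running time or action feedback.

### 6.1 Other Tie-Breaking Conventions

There are two other natural readings of leader-favoring ties. Under *dictated* ties, the leader announces both $x$ and a matrix $W$ of best responses to $x$. Under *coordinated* ties, the followers pool their types and play the joint best response that is best for the leader. The exponential gap closes under both.

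**Proposition 6.1.** *Let $n\ge2$. Under dictated ties, or when arbitrary maps $\mathrm{br}_i$ are allowed, the minimax regret for general or adversarial types is*

$$\Theta\big(\rho(\min\{nK\log A+\Lambda,\,K^n\})\big).$$

Hence some restriction on ties is necessary for any bound that replaces $nK$ by $L$. Under dictated ties, the upper bounds of Theorem 1.1 remain valid for nondegenerate games, meaning those in which every feasible $W$ is the unique best-response matrix at some $x$.

**Proposition 6.2.** *Let $D=\min\{L,nKA,K^n\}$. Under coordinated ties, the minimax regret for general or adversarial types is $\Omega(\rho(D/\log A))$ and $O(\rho(D\log(nKAL)))$.*

Appendix D contains the proofs. We leave open the exact logarithmic factors in Proposition 6.2.

## A Appendix for Section 3

**Proof of Lemma 3.1.** Let $N(h,L)$ be the largest number of sign vectors in $\{-,0,+\}^h$ realized by $h$ affine functions on $\mathbb R^L$. A new hyperplane either leaves a cell intact or cuts it into three. Distinct cut cells meet the hyperplane in distinct cells of the induced arrangement. Hence

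$$N(h,L)\le N(h-1,L)+2N(h-1,L-1).$$

By induction, $N(h,L)\le\sum_{j\le L}2^j\binom hj$, which is at most $(2eh/L)^L$ for $h\ge L$.

Under regular tie-breaking, the signs of $2\binom A2\le A^2$ linear functions of $x$ determine the response of one type of one follower. Taking $h=mnA^2$ proves (b).

For (a), if $L\ge nK$, then $\log|\mathcal W|\le nK\log A=\Psi$. Otherwise, take $h=nKA^2$ and put $y=nKA/L\ge A\ge2$. Then $|\mathcal W|\le(2eyA)^L\le y^{5L}$. ∎

## B Appendix for Section 4

### B.1 Upper Bounds

Let $\mathcal G$ be a finite class of $[0,1]$-valued functions. Let $Z$ be the largest absolute difference, over $\mathcal G$, between the true mean and the empirical mean on $t$ samples. We use two standard facts:

1. $\mathbb EZ\le\sqrt{\log(2|\mathcal G|)/(2t)}$, by Hoeffding's lemma.
2. $\mathbb EZ\lesssim\sqrt{p/t}$ if $\mathcal G$ has pseudo-dimension at most $p$, where $p\ge1$.

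The second is the VC bound of Vershynin (2018, Theorem 8.3.23), applied to the sets $\{(\theta,s):g(\theta)>s\}$ with $s$ uniform on $[0,1]$ and then averaged over $s$.

**Proof of Lemma 4.1.** Taking convex combinations does not increase $Z$. Apply fact 1 to the two classes of Lemma 3.2, with $W$ ranging over $\mathcal W$, and to the class of all $2^{K^n}$ indicator functions of sets of profiles. The expected deviation is then at most a constant times

$$\sqrt{\min\{\log|\mathcal W|+\Lambda,\,K^n\}/t}.$$

By Lemma 3.1(a), this proves the claim when $L\ge K$.

For $L<K$, it remains to prove the bound $\sqrt{L\log(nA)/t}$. Suppose the class $\{g_{W,\ell}\}$ pseudo-shatters $m\ge L$ profiles. Lemma 3.1(b) gives $2^m\le L(2emnA^2/L)^L$. With $y=m/L$, this implies $2^y\le4e\,y\,nA^2$, so $y\lesssim\log(nA)$. Now apply fact 2. ∎

**Proof of Theorem 4.1.** The regret in round $t\ge2$ is at most $2\sup_x|\hat U^{t-1}(x)-U_{\mathcal D}(x)|+1/T$. Sum the bound of Lemma 4.1 over $t$, and note that regret never exceeds $T$. This proves the first claim.

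For independent types, optimizing against the product of the empirical marginals gives regret $O(\sqrt{nKT})$ (Personnat et al., 2026, Theorem 4.2). Maximizing only to within $1/T$ adds at most 1. If $L\ge nK$, then $\Phi\ge nK\log2$, so this bound suffices. If $L<nK$, then $\Lambda\le\log L\le\Phi$, and we use the better of this algorithm and Algorithm 1. ∎

### B.2 The Two Hardness Criteria

**Proof of Lemma 4.2.** Let $\varepsilon=\frac14\min\{1,\sqrt{m/T}\}$. Draw $\sigma\in\{\pm1\}^m$ uniformly and set $\mathcal D_\sigma(\theta_j^\pm)=(1\pm\sigma_j\varepsilon)/(2m)$. By (P2), the optimal utility is at least $(1+\varepsilon)/2$. By (P1),

$$U_{\mathcal D_\sigma}(x)\le\frac12+\frac{\varepsilon}{2m}\sum_j\sigma_j\xi_j(x),\qquad\text{where }\xi_j(x)=f_x(\theta_j^+)-f_x(\theta_j^-)\in[-1,1].$$

Two distributions that differ only in $\sigma_j$ have KL divergence $\frac\varepsilon m\log\frac{1+\varepsilon}{1-\varepsilon}\le3\varepsilon^2/m$. By Pinsker's inequality, the corresponding histories have total variation distance at most $\sqrt{3/32}<1/3$. Therefore $\mathbb E[\sigma_j\xi_j(x^t)]\le1/3$. Each round has expected regret at least $\varepsilon/3$, and $T\varepsilon/3=\rho(m)/12$. ∎

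**Proof of Lemma 4.3.** Put

$$\mu=\frac1{4B},\qquad\varepsilon^2=\min\Big\{1,\frac{B\log r}{8T}\Big\}.$$

Under the product distribution $\mathcal D_0$, both followers of pair $i$ give probability $\mu$ to each atom of $J_i$ and the remaining probability to type $0$. For a transversal $S$, obtain $\mathcal D_S$ by raising the plus followers' probabilities of the atoms in $S$ to $\mu(1+\varepsilon)$. The added mass is taken from type $0$.

*Information.* Let $s_i=|S\cap J_i|\le B$. Type $0$ has probability at least $3/4$ under $\mathcal D_0$. Bounding KL by $\chi^2$ for each follower gives

$$\mathrm{KL}(\mathcal D_S\|\mathcal D_0)\le\sum_i\Big(s_i\mu\varepsilon^2+\tfrac43(s_i\mu\varepsilon)^2\Big)\le\tfrac43B\mu\varepsilon^2=\frac{\varepsilon^2}3.$$

*Utility.* Fix $x$ and write $Q=Q(x)$. Let $p_i=\mu|Q\cap J_i|\le1/4$ and $\delta_i=\mu\varepsilon|Q\cap S\cap J_i|$. Since $P(x)\subseteq Q$,

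$$2U_{\mathcal D_S}(x)-1\le\prod_i(1-p_i)\cdot\Big[1-\prod_i\Big(1-\frac{\delta_i}{1-p_i}\Big)\Big],\tag{1}$$

with equality if $P(x)=Q$. When $P(x)=Q=S$, we have $\sum_ip_i=1/4$ and $\sum_i\delta_i=\varepsilon/4$. Hence

$$2\sup_xU_{\mathcal D_S}(x)-1\ge\tfrac34(1-e^{-\varepsilon/4})\ge\frac{3\varepsilon}{20}.\tag{2}$$

For arbitrary $x$, put $w=e^{-\mu|Q|}\le 1$. The first product in (1) is at most $w$, and the bracket is at most $\frac43\sum_i\delta_i$. Thus

$$2U_{\mathcal D_S}(x)-1\le\frac{\varepsilon}{3B}\,w\,|Q\cap S|.\tag{3}$$

*Finding $S$ is hard.* Draw the transversal $S$ uniformly and let $\lambda=\frac12\log r$. For fixed $Q$, let $Q_b$ be the set of its atoms with first entry $b$. Convexity gives $e^{\lambda w}-1\le w(e^\lambda-1)\le w\sqrt r$. Also, $w|Q|\le1/(e\mu)\le2B$. Therefore

$$\mathbb E_S\,e^{\lambda w|Q\cap S|}=\prod_b\Big(1+\frac{|Q_b|}r(e^{\lambda w}-1)\Big)\le e^{w|Q|/\sqrt r}\le e^{2B/\sqrt r}.\tag{4}$$

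Let $\mathbb P$ be the law of $(S,x^t)$ when the types come from $\mathcal D_S$. Let $\mathbb P_0$ be its law when they come from $\mathcal D_0$. Then $\mathrm{KL}(\mathbb P\|\mathbb P_0)\le T\varepsilon^2/3$, and $S$ is independent of $x^t$ under $\mathbb P_0$.

Apply the Donsker–Varadhan inequality $\mathbb E_{\mathbb P}g\le\mathrm{KL}(\mathbb P\|\mathbb P_0)+\log\mathbb E_{\mathbb P_0}e^g$ to $g=\lambda w|Q\cap S|$, with $Q=Q(x^t)$. By (4) and $r\ge64$,

$$\mathbb E_{\mathbb P}\big[w|Q\cap S|\big]\le\frac{B}{12}+\frac{4B}{\sqrt r\log r}\le\frac B4.$$

By (2) and (3), each round has expected regret at least $\frac12\big(\frac{3\varepsilon}{20}-\frac\varepsilon{12}\big)=\frac\varepsilon{30}$. Finally, $T\varepsilon/30\ge\rho(B\log r)/90$. ∎

### B.3 Building Blocks

In all constructions, unused types get probability zero. Unused followers have a fixed type and are ignored by $u$.

For an integer $M\ge 1$, define the *coordinates* $z_b(x)=(L-1)M\,x(b)$ for $b\in[L-1]$. Every point of $[M]^{L-1}$ is attained by some $x$, since the leftover probability can be put on action $L$.

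**Lemma B.1.** *Let $\phi$ be an affine function of $x$, let $-\infty=c_0<c_1<\dots<c_m=\infty$, and let $a_1,\dots,a_m$ be distinct actions. There is a type whose only best response is $a_j$ when $c_{j-1}<\phi(x)<c_j$, and whose best responses are $a_j$ and $a_{j+1}$ when $\phi(x)=c_j$.*

*Proof.* Give $a_j$ the utility $\sum_{1\le k<j}(\phi(x)-c_k)$, and give every other action the utility $-1$. Affine functions on the simplex are linear, and a common positive affine rescaling puts all utilities in $[0,1]$. ∎

Now suppose $M=2^q\le A$ with $q\ge1$, and identify $[M]$ with the words $\{0,1\}^q$. We use Lemma B.1 with $\phi=z_b$ in two ways.

**Readers.** A *reader* of coordinate $b$ has one action for each word, and its cuts are at the half-integers. It plays the word $z_b$ whenever $z_b\in[M]$.

**Detectors.** Label $M/2$ actions *on* and another $M/2$ *off*. A *slot* is a pair $(b,s)\in[L-1]\times[q]$. Given a slot, cut the line between any two consecutive integers of $[M]$ whose $s$-th bits differ. Measured from the integer whose bit is 1, the cut lies at distance $1/3$ for the *narrow* detector and $2/3$ for the *wide* detector.

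Each resulting interval contains an integer of $[M]$, so there are at most $M/2$ intervals for each bit value. Assign distinct on-actions to the intervals with bit 1 and distinct off-actions to the others. Then:

- (D1) If $z_b\in[M]$, both detectors are on when bit $s$ of $z_b$ is 1, and both are off otherwise.
- (D2) At any $x$, if the narrow detector has a best response that is on, then every best response of the wide detector is on.

### B.4 Proof of Theorem 4.2

Let $\kappa=n\min\{K,d\}/d\in[1,n]$, so that $\Phi=d\log A+d\log\kappa$. By subadditivity of $\rho$, it suffices to prove four bounds:

1. $\mathrm{Reg}^{\rm ind}\gtrsim\rho(\min\{d\log A,nK\})$.
2. $\mathrm{Reg}^{\rm ind}\gtrsim\rho(d\log\kappa)$.
3. $\mathrm{Reg}^{\rm gen}\gtrsim\rho(\min\{d\log A,K^n\})$.
4. $\mathrm{Reg}^{\rm gen}\gtrsim\rho(\min\{\Lambda,K^n\})$.

**Bound 1.** Let $q=\lfloor\log_2A\rfloor$. First use a single follower, and pay the leader 1 if it is on and 0 otherwise. Let $m=\min\{(L-1)q,\lfloor K/2\rfloor\}$, and give each $j\in[m]$ its own slot. Type $\theta_j^+$ is the narrow detector of that slot. Type $\theta_j^-$ is the wide detector with on and off exchanged.

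Then (D2) gives (P1), and (D1) gives (P2). Only one follower has a random type, so Lemma 4.2 yields

$$\mathrm{Reg}^{\rm ind}\gtrsim\rho(\min\{L\log A,K\}).\tag{5}$$

This proves Bound 1 when $n<128$.

For $n\ge128$, put $h=\lfloor n/2\rfloor$ and

$$N=\min\{(L-1)q,\ h(K-1)\}\gtrsim\min\{d\log A,nK\}.$$

If $N<64$, then (5) again suffices. Otherwise, let $r=64$ and $B=\lfloor N/64\rfloor$. We have $Br\le h\min\{B,K-1\}$, so the atoms can be split into $h$ sets of size at most $\min\{B,K-1\}$.

Give every atom its own slot. As a type of a plus follower, the atom is the narrow detector of its slot. As a type of a minus follower, it is the wide detector. Type $0$ is always off. Set

$$u=\tfrac12+\tfrac12\mathbf 1[\text{a plus follower is on}]-\tfrac12\mathbf 1[\text{a minus follower is on}].\tag{6}$$

Let $P(x)$ and $Q(x)$ consist of the atoms whose plus and minus types, respectively, are on. By (D2), $P(x)\subseteq Q(x)$. By (D1), any set of atoms equals $P(x)=Q(x)$ for some $x$. The game is therefore a selector, and Lemma 4.3 applies with $B\log r\gtrsim N$.

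**Bound 2.** If $\kappa<192$, then $d\log\kappa\lesssim d$ and Bound 1 suffices. Otherwise, $d=L$ and $\kappa=n\min\{1,K/L\}$. Put $r=\lfloor\kappa/3\rfloor\ge64$. We need only two actions, on and off.

*Case $L\ge3$.* Let $B=\lfloor(L-1)/2\rfloor\in[L/4,L/2]$, $h=\lfloor n/2\rfloor$ and $M=r^2$. Then

$$\frac{h\min\{B,K-1\}}{B}\ge\frac n3\min\{1,K/L\}\ge r,$$

so the atoms can be split as before. For the atom $(b,s)$, define

$$\phi_{b,s}=2s\,z_{2b-1}-z_{2b}-s^2.$$

Its plus type is on when $\phi_{b,s}>-1/3$ and off when $\phi_{b,s}<-1/3$. Its minus type behaves in the same way with threshold $-2/3$. Type $0$ is always off, and $u$ is given by (6). However ties are settled, $P(x)\subseteq Q(x)$.

Given a transversal $\{(b,s_b)\}_b$, choose $x$ with $(z_{2b-1},z_{2b})=(s_b,s_b^2)$ for all $b$. Then $\phi_{b,s}=-(s-s_b)^2$, so $P(x)$ and $Q(x)$ both equal the transversal. Lemma 4.3 applies with $B\log r\gtrsim d\log\kappa$.

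*Case $L=2$.* Here $\kappa=n$. Take $B=1$, $h=M=r$ and $J_i=\{(1,i)\}$. Each plus or minus follower is on exactly when its type is nonzero, by a dominant action.

Use $r-1$ further followers with fixed types. The $j$-th of them switches on as $z_1$ rises through $j+\frac12$. Let $s$ be one plus the number of these followers that are on. The leader's utility is (6), computed from the $s$-th pair of followers alone. Then $P(x)=Q(x)=\{(1,s)\}$, and each $s\in[r]$ is attained at $z_1=s$. This selector uses $3r-1\le n$ followers, and Lemma 4.3 applies.

**Bound 3.** For $n=1$, use (5). For $n\ge2$, we apply Lemma 4.2 to pairs of profiles that differ only in the last follower's type. The other followers then act identically on the two profiles of a pair.

*Case $A<K^2$.* Let $q=\lfloor\log_2\min\{A,K\}\rfloor\gtrsim\log A$. The first $n-1$ followers play words in $\{0,1\}^q$, and their type 1 always plays the zero word. Choose

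$$d'=\min\{L-1,(n-1)(K-1)\}\ge d/4$$

pairs $(i,k)$ with $i<n$ and $k\ge2$. For each, make type $k$ of follower $i$ a reader of its own coordinate.

The last follower has $2q\le\min\{A,K\}$ types $(s,y)\in[q]\times\{0,1\}$, which it reveals by dominant actions. The leader earns 1 if bit $s$ of the XOR of the other followers' words equals $y$, and 0 otherwise.

For each chosen $(i,k)$ and each $s$, form a pair of profiles. Follower $i$ has type $k$, the last follower has type $(s,1)$ or $(s,0)$, and all others have type 1. The two utilities sum to 1. Different pairs test different slots, so (P2) holds too. This gives $m=d'q\gtrsim d\log A$.

*Case $A\ge K^2$.* Let $q=\lfloor\log_2(A/K)\rfloor\gtrsim\log A$. An action now consists of a type and a word. Each type uses only actions that name it truthfully, so $u$ can depend on the whole profile.

Form $N=K^{n-1}\lfloor K/2\rfloor\ge K^n/3$ disjoint pairs of profiles, using $\lfloor K/2\rfloor$ pairs for each value of $(\theta_1,\dots,\theta_{n-1})$. Call the $H=(n-1)K$ elements of $[n-1]\times[K]$ *cells*. A pair is adjacent to the $n-1$ cells $(i,\theta_i)$.

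Splitting each pair equally among its adjacent cells gives every cell weight $N/H\ge2^{n-2}/(n-1)\ge1$. By Hall's theorem, every cell can *own* $\lfloor N/H\rfloor\ge N/(2H)$ adjacent pairs, with no pair owned twice.

Divide the cells into $d'=\min\{L-1,H\}\ge d/2$ groups, each of size at least $H/(2d')$. The types in group $b$ choose their words as readers of coordinate $b$. Each group owns at least $N/(4d')$ pairs. Keep $\min\{q,\lceil N/(4d')\rceil\}$ of them, and give the kept pairs distinct bit positions.

Consider a kept pair with owner $(i,k)$ and position $s$. On its plus profile, the leader earns bit $s$ of follower $i$'s word. On its minus profile, she earns the complement of that bit. On profiles outside the kept pairs, she earns 0. Again (P1) holds with equality, and different pairs test different slots. Hence

$$m\ge\min\{d'q,N/4\}\gtrsim\min\{d\log A,K^n\}.$$

**Bound 4.** Let each follower reveal one of $k=\min\{A,K\}$ types by a dominant action. Choose

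$$m=\min\{\lfloor\log_2L\rfloor,\lfloor k^n/2\rfloor\}\gtrsim\min\{\Lambda,K^n\}$$

disjoint pairs of these profiles. For each $\sigma\in\{\pm\}^m$, give the leader a pure action that pays 1 on the profiles $\theta_j^{\sigma_j}$ and 0 elsewhere. Any remaining actions pay 0. Both conditions of Lemma 4.2 hold. ∎

## C Appendix for Section 5

We use the standard FTRL guarantee (Shalev-Shwartz, 2012, Theorem 2.11) for linear gains on a compact convex set $X$, in two forms.

- (F1) If $X\subseteq\Delta([m])$ and the gain vectors lie in $[0,1]^m$, the entropy regularizer gives regret at most $2\sqrt{T\log m}$. The case $X=\Delta([m])$ is Hedge.
- (F2) If $X\subseteq[0,1]^m$ and the gain vectors are standard basis vectors, the Euclidean regularizer gives regret at most $2\sqrt{Tm}$.

**Upper bound in Theorem 5.1.** If $\log L\le A^n$, the learner for $W$ uses (F1) on $\operatorname{conv}N_W$. Otherwise, it uses (F2) on the image of this set under $y\mapsto(u(y,\mathbf a))_{\mathbf a\in[A]^n}$. In both cases its regret is at most $2\sqrt{T\Lambda}$. Hedge adds at most $2\sqrt{T\log|\mathcal W|}$, and replacing $R(W)$ by $N_W$ adds at most 1. These inequalities hold for every sequence of types.

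Since $N_W\subseteq R(W)$, the conditional expected reward after drawing $W$ is exactly $u(y_W^t,W(\theta^t))$. This proves the guarantee for Algorithm 2, which is $O(\sqrt{T(\Psi+\Lambda)})$ by Lemma 3.1(a).

To obtain $O(\sqrt{TK^n})$, take a finite subset of $\{f_x\}_x\subseteq[0,1]^{K^n}$ that is $1/T$-dense in the supremum norm. Apply (F2) to its convex hull, and realize each point by randomizing. The bound $T$ is trivial.

**Lower bound in Theorem 5.1.** By Theorem 4.2, it remains to prove $\mathrm{Reg}^{\rm adv}\gtrsim\rho(\Psi-\Phi)$. The difference is zero unless $L<K$, when it equals $L\log(K/L)$. If $K<8L$, it is $O(d)$, and Theorem 4.2 suffices.

Otherwise, let $q=\lfloor\log_2(K/(2L))\rfloor\gtrsim\log(K/L)$ and $M=2^q$. Use one follower with two actions, and pay the leader 1 if it is on and 0 otherwise. Its types are $(b,c,\pm)$ with $b\in[L-1]$ and $c\in[M-1]$, so there are at most $K$ of them. Type $(b,c,+)$ is on above the threshold $z_b=c+2/3$ and off below it. Type $(b,c,-)$ is on below $z_b=c+1/3$ and off above it. These two types are never both on.

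Split the rounds into $m=\min\{(L-1)q,T\}$ epochs, each of length at least $T/(2m)$. Assign at most $q$ epochs to each coordinate. For each coordinate, the adversary maintains an interval of integers, initially $[M]$.

In an epoch assigned to $b$, let $c$ be the largest element of the lower half of the current interval. The adversary sends $(b,c,\pm)$ with independent fair signs. Afterwards, it keeps the upper half if $+$ was in the majority and the lower half otherwise. The sequence does not depend on the leader's play.

The leader's expected reward is at most $1/2$ per round. A fixed strategy whose coordinates lie in the final intervals earns the majority count in every epoch. By Khintchine's inequality, the expected majority count in an epoch of length $\tau$ is at least $\tau/2+\frac12\sqrt{\tau/2}$. The regret is therefore at least

$$\tfrac14\sqrt{mT}\gtrsim\rho(L\log(K/L)).\qquad∎$$

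## D Appendix for Section 6

**Proof of Proposition 6.1.** Under dictated ties, a strategy is a pair $(x,W)$. We then let $R(W)$ be the closed set of strategies $x$ to which all entries of $W$ are best responses.

Our upper bounds use regularity only through Lemma 3.1. Replacing that lemma by $|\mathcal W|\le A^{nK}$ in Appendix C gives the stated upper bound. In a nondegenerate game, each feasible $W$ also arises under regular tie-breaking. Lemma 3.1 then holds unchanged, which justifies the remark after the proposition.

For the lower bound, Bound 4 is unaffected. In Bound 3, make every reader indifferent among all its words. Under dictated ties, the leader can prescribe any assignment of words to readers. Under arbitrary tie-breaking, we can choose the maps $\mathrm{br}_i$ so that each of the finitely many assignments occurs at some $x$.

No coordinates are needed, so the restriction $d'\le L-1$ disappears. A reader's action still does not depend on the last follower's type, so (P1) holds. Lemma 4.2 now applies with $m\gtrsim\min\{nK\log A,K^n\}$. ∎

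**Proof of Proposition 6.2.** *Upper bound.* We use the vertex reduction of Balcan et al. (2015) and Chen et al. (2026). Let $V$ be the set of vertices of the closed regions $R(W)$ just defined.

Fix $x$. Let $F$ be the set of strategies at which every best response to $x$, of every type of every follower, is still a best response. This is a face of a closed region, and it contains $x$. So $x=\sum_j\alpha_jy_j$ is a convex combination of points $y_j\in V\cap F$. If $\mathbf a$ is the joint response to $x$ at profile $\theta$, then

$$f_x(\theta)=\sum_j\alpha_ju(y_j,\mathbf a)\le\sum_j\alpha_jf_{y_j}(\theta).$$

It therefore suffices to run Hedge on $V$.

A vertex is determined by $L-1$ tight inequalities. There are at most $L+nKA^2$ inequalities overall, so $|V|\le(L+nKA^2)^L$. Each region is defined by $L+H$ inequalities, where $H=nK(A-1)$. Hence also

$$|V|\le A^{nK}\binom{L+H}{H+1}\le A^{nK}(L+H)^{nKA}.$$

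Thus $\log|V|\lesssim\min\{L,nKA\}\log(nKAL)$. The $O(\sqrt{TK^n})$ argument of Appendix C still applies, which completes the upper bound.

*Lower bound.* If $n=1$ or $A=2$, then $D\lesssim d$ and we use the games from Bound 1. In those games, coordination is equivalent to each follower separately choosing on or off in the leader's favor. Bound 1 covers that rule.

Now let $n\ge2$ and $A\ge3$, and fix $1\le n_1<n$. The last $n-n_1$ followers use dominant actions to announce a pair $(s,y)\in[q]\times\{0,1\}$, where

$$q=\Big\lfloor\tfrac12\min\{A-1,\ \min\{A,K\}^{n-n_1}\}\Big\rfloor\gtrsim\min\{A,K^{n-n_1}\}.$$

The first $n_1$ followers have the actions $(s,y)$ and an idle action. Their type 1 is always idle. The leader earns 1 if one of them plays the announced pair, and 0 otherwise.

Choose $m=\min\{L-1,\ n_1(K-1)q\}$ triples $(i,k,s)$ with $i\le n_1$ and $k\ge2$. Give each triple its own coordinate $b$, with $M=2$. Before rescaling, type $k$ of follower $i$ gets $0$ for idling, $z_b-2$ for $(s,1)$ and $1-z_b$ for $(s,0)$. Actions belonging to no chosen triple give $-1$.

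The triple $(i,k,s)$ defines two profiles. Follower $i$ has type $k$, the rest of the first $n_1$ followers have type 1, and the announcement is $(s,1)$ or $(s,0)$. The utilities of these two actions sum to $-1$, so they cannot both be best responses. This gives (P1). At $z\in\{1,2\}^{L-1}$, exactly one of them is a best response, and $z_b$ decides which. This gives (P2).

If $n\ge2\log_2A$, take $n_1=\lfloor n/2\rfloor$, so that $m\gtrsim\min\{L,nKA\}\ge D$. Otherwise, take $n_1=1$, so that

$$m\gtrsim\min\{L,KA,K^n\}\ge D/n\gtrsim D/\log A.$$

Lemma 4.2 completes the proof. ∎
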